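\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\Normal}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the temporal CLT for odometers]{A short proof of the temporal central limit theorem for mixed-radix odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Temporal central limit theorem, odometer, van der Corput sequence, Faure's formula, Berry--Esseen bound}
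\subjclass[2020]{11K38, 60F05, 37A50}

\begin{document}

\begin{abstract}
Avdeeva and Cellarosi proved a quantitative central limit theorem for the local discrepancy of a mixed-radix odometer at a random time and a random endpoint. We give a short proof whose only external input is Esseen's smoothing inequality. A rounding identity that goes back to Faure turns the discrepancy into a sum of random tent functions, and a single induction estimates the characteristic function of this sum. The argument also improves the Kolmogorov--Smirnov bound and removes its clock error term. For a constant radix and time horizon $H$, the rate $(\log H)^{-1/5}$ becomes the optimal $(\log H)^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $b_1,b_2,\ldots$ be integers with $b_j\geq2$, and put $B_0=1$ and $B_j=b_1\cdots b_j$. In the interval model of the odometer with these radices, the orbit $(x_n)_{n\geq0}$ of the origin is obtained by reflecting digits:
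\begin{equation}\label{eq:orbit}
 n=\sum_{i\geq0}c_i(n)B_i,\quad 0\leq c_i(n)<b_{i+1},
 \qquad x_n=\sum_{i\geq0}\frac{c_i(n)}{B_{i+1}}.
\end{equation}
Its local discrepancy is
\[
 D_N(y):=\sum_{n=0}^{N-1}\bigl(\1_{[0,y)}(x_n)-y\bigr).
\]
Given an integer horizon $H\geq2$, we study the random variable
\[
 \cD_H:=D_{\lfloor HZ\rfloor}(Y),
\]
where $Y$ and $Z$ are independent and uniform on $[0,1)$. The number of relevant digits is the integer $m=m(H)$ with $B_{m-1}<H\leq B_m$.

We keep the notation of Avdeeva and Cellarosi~\cite{AC}. The size of the radices is measured by
\[
 S_m:=\sum_{j=1}^m b_j^2,\qquad
 \Delta_m:=\frac1{S_m^2}\sum_{j=1}^m b_j^4,
\]
to which we add $\beta_m:=\max_{j\leq m}b_j$. The centering and normalization are given by
\begin{gather*}
 \mu(b):=\frac{b^2-1}{12b},\qquad
 \tau^2(b):=\frac{3b^4+10b^2-13}{720b^2},\\
 M_m:=\sum_{j=1}^m\mu(b_j),\qquad
 T_m:=\sum_{j=1}^m\tau^2(b_j),\qquad
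 V_m:=T_m+\frac{1-B_m^{-1}}{12}.
\end{gather*}
From $b^2/240\leq\tau^2(b)\leq b^2/144$ and $\beta_m^4\leq\sum_{j\leq m}b_j^4\leq\beta_m^2S_m$ we get
\begin{equation}\label{eq:sizes}
 \frac{S_m}{240}\leq T_m\leq V_m\leq S_m,
 \qquad
 \Delta_m^{1/2}\leq\frac{\beta_m}{\sqrt{S_m}}\leq\Delta_m^{1/4}\leq1.
\end{equation}
For $1\leq r\leq m$, write $H=qB_r+a$ with integers $q\geq0$ and $0\leq a<B_r$. The clock error of \cite{AC} is
\[
 \rho^{(2)}_{H,r,m}:=
 \frac{1+\sum_{j=r}^m b_j+\bigl(\sum_{j=1}^m b_j\bigr)\eps_{H,r}^{1/2}}{\sqrt{S_m}},
 \qquad\text{where}\quad
 \eps_{H,r}:=\frac{a(B_r-a)}{HB_r}.
\]
Finally, let $\Phi$ be the standard normal distribution function, and denote the Kolmogorov--Smirnov distance of interest by
\[
 \kappa(H):=\sup_{x\in\R}
 \left|\Pp\left(\frac{\cD_H-M_m}{\sqrt{V_m}}\leq x\right)-\Phi(x)\right|,
 \qquad m=m(H).
\]

\begin{theorem}[Quantitative temporal CLT]\label{thm:main}
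With an absolute constant $C$, the following bounds hold for all $H\geq2$ and $1\leq r\leq m=m(H)$:
\begin{align}
 |\E[\cD_H]-M_m|+\bigl|\sqrt{\Var(\cD_H)}-\sqrt{V_m}\bigr|
 &\leq C\min\bigl\{\beta_m,\ \sqrt{S_m}\,\rho^{(2)}_{H,r,m}\bigr\},
 \label{eq:mean-sd}\\
 \kappa(H)&\leq C\frac{\beta_m}{\sqrt{S_m}}\leq C\Delta_m^{1/4}.
 \label{eq:rate}
\end{align}
In particular, if $H\to\infty$ along a sequence with $\Delta_{m(H)}\to0$, then
\begin{equation}\label{eq:limits}
 \E[\cD_H]=M_m+o(\sqrt{S_m}),\quad
 \Var(\cD_H)=V_m+o(S_m),\quad
 \frac{\cD_H-M_m}{\sqrt{V_m}}\Longrightarrow\Normal(0,1).
\end{equation}
\end{theorem}

This contains all of \cite[Theorem~1.1]{AC}. That theorem has $C\sqrt{S_m}\,\rho^{(2)}_{H,r,m}$ on the right of \eqref{eq:mean-sd} and the larger quantity $C\bigl(\Delta_m^{1/5}+(\rho^{(2)}_{H,r,m})^{2/3}\bigr)$ on the right of \eqref{eq:rate}. It also assumes $\inf_r\rho^{(2)}_{H,r,m}\to0$ for \eqref{eq:limits}. The companion result \cite[Theorem~1.2]{AC} follows from the same argument, again with no assumption on the clock error.

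\begin{corollary}[Convergence of moments]\label{cor:moments}
Let $H\to\infty$ along a sequence with $\Delta_{m(H)}\to0$. Then all moments of $(\cD_H-M_m)/\sqrt{V_m}$, including the absolute moments of every real order $p>0$, tend to those of $\Normal(0,1)$.
\end{corollary}

\begin{remark}\label{rem:rates}
If $b_j\asymp j^\alpha$ for some $\alpha\geq0$, which includes bounded radices, then \eqref{eq:rate} gives $\kappa(H)=O(m^{-1/2})$. The rate in \cite[Corollary~1.5]{AC} is $O(m^{-1/5})$. Section~\ref{sec:sharp} shows that the exponent $1/2$ is optimal.
\end{remark}

\subsection{Related results}
For a constant radix the central limit theorem is due to Levin and Merzbach~\cite{LM}. The only earlier proof of the mixed-radix theorem that we know is the one in \cite{AC}. It expands the discrepancy in the digits of the time and of the endpoint, so that each summand contains an indicator comparing two digit tails. These indicators are handled by a martingale--coboundary decomposition, an exact computation of conditional variances, and a decorrelation estimate for those variances. Haeusler's martingale Berry--Esseen theorem~\cite{Haeusler} then gives the rate. Our proof needs none of these four steps. We round the endpoint up or down according to the time, and the resulting summands are continuous tent functions with no such indicators.

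The tent functions and the identity behind Lemma~\ref{lem:rounding} are due to Faure~\cite{Faure}; see Chaix and Faure~\cite{CF} for exact formulas in variable bases. In a fixed base, Faure and Pillichshammer~\cite[Lemmas~1 and~2]{FP} state the identity and show that averages of products over the endpoint factorize. Lemma~\ref{lem:rounding} is a probabilistic form of these facts. The constant $\tau^2(b)$ and the orthogonality of different levels also appear in the work on Hammersley point sets \cite{FP,FPPS}, which is summarized in \cite{KK}. Drmota, Larcher and Pillichshammer~\cite{DLP} used a related sum of tent functions to prove a central limit theorem for the binary star discrepancy. Borda~\cite{Borda} obtained one with a rate for the integrated discrepancy in any fixed base.

Our induction is an elementary instance of the transfer operator method of Nagaev~\cite{Nagaev} and Guivarc'h and Hardy~\cite{GH}. Dolgopyat and Hafouta~\cite{DH} use that method to obtain optimal rates for sequences of expanding maps and observables of uniformly bounded norm. Here the observables grow with the radices, but their slopes have mean zero (see \eqref{eq:slope}), and this lets us argue directly. The computation of $\eps_{H,r}$ as a total variation distance is taken from \cite[Lemma~3.1]{AC}. Everything we need from these sources is proved below.

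\subsection{Structure of the paper}
Section~\ref{sec:decomp} reduces the discrepancy to a sum of tent functions. Section~\ref{sec:haar} treats this sum when the time is uniform over a full period. Section~\ref{sec:clock} passes to an arbitrary horizon and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:moments}. Section~\ref{sec:sharp}, which is not needed for those proofs, gives a lower bound for $\kappa$. Implied constants in Sections~\ref{sec:decomp}--\ref{sec:clock} are absolute unless marked by a subscript.

\section{Digital decomposition by rounding}\label{sec:decomp}

Extend the discrepancy to real times $s\geq0$ by
\[
 D_s(y):=\int_0^s\bigl(\1_{[0,y)}(x_{\lfloor v\rfloor})-y\bigr)\,dv.
\]
Since $D_s(0)=D_s(1)=0$, we may read $y$ modulo $1$. For integers $0\leq h<b$, define the tent function
\[
 \varphi_{b,h}(u):=\min(h,bu)-hu,\qquad 0\leq u\leq1.
\]
Let $h_1,h_2,\ldots$ be independent of one another and of $Z$, with $h_j$ uniform on $\{0,\ldots,b_j-1\}$. Put $Y_k:=\lfloor B_kY\rfloor/B_k$, and write $\{\cdot\}$ for the fractional part.

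\begin{lemma}[Faure's identity in distribution]\label{lem:rounding}
For every fixed $s\geq0$ and $k\geq0$, the variable $D_s(Y_k)$ has the same law as $\sum_{j=1}^k\varphi_{b_j,h_j}(\{s/B_j\})$.
\end{lemma}

\begin{proof}
Both variables vanish for $k=0$. Let $k\geq1$, $b=b_k$ and $u=\{s/B_k\}$. For integers $0\leq\ell<B_{k-1}$ and $0\leq h<b$, put
\[
 y^-=\frac{\ell}{B_{k-1}},\qquad y=y^-+\frac h{B_k},\qquad
 y^+=\frac{\ell+1}{B_{k-1}}.
\]
Cut $[y^-,y^+)$ into half-open cells of length $1/B_k$, numbered $d=0,\ldots,b-1$ from the left. By \eqref{eq:orbit}, there is an integer $0\leq n_0<B_{k-1}$ such that $x_n$ lies in cell $d$ exactly when $n\equiv n_0+dB_{k-1}\pmod{B_k}$. Full periods of length $B_k$ therefore contribute nothing to $D_s(y)-D_s(y^\pm)$, and in these differences we may take $s=uB_k=buB_{k-1}$.

If $h\leq bu$, each cell $d<h$ has had one complete visit by time $s$, so $D_s(y)-D_s(y^-)=h-hu$. If $h>bu$, no cell $d\geq h$ has been visited, so $D_s(y^+)-D_s(y)=-(b-h)u$. In both cases,
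\[
 D_s(y)=D_s\left(\frac{\ell'}{B_{k-1}}\right)+\varphi_{b,h}(u),
 \qquad \ell':=\bigl(\ell+\1_{\{h>bu\}}\bigr)\bmod B_{k-1}.
\]
The map $(\ell,h)\mapsto(\ell',h)$ is a bijection. Hence, when $y=Y_k$, the variables $\ell'$ and $h$ are independent and uniform. The lemma follows by induction on $k$.
\end{proof}

Define the centered sums
\[
 F_k(s):=\sum_{j=1}^k\Bigl(\varphi_{b_j,h_j}(\{s/B_j\})-\mu(b_j)\Bigr).
\]
The function $F_k$ has period $B_k$, and its $j$th summand has absolute value at most $b_j$.

Let $m=m(H)$. For integers $N\leq B_m$ we have $|D_N(Y)-D_N(Y_m)|\leq1$, because $[Y_m,Y)$ contains at most one of $x_0,\ldots,x_{N-1}$ and $0\leq N(Y-Y_m)\leq1$. Changing the time from $\lfloor HZ\rfloor$ to $HZ$ also changes the discrepancy by at most $1$. Applying Lemma~\ref{lem:rounding} conditionally on $Z$, we conclude that
\begin{equation}\label{eq:reduction}
 |\cD_H-D_{HZ}(Y_m)|\leq2,
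 \qquad
 D_{HZ}(Y_m)-M_m\overset{\text{law}}{=}F_m(HZ).
\end{equation}

\section{The Haar model and its quantitative CLT}\label{sec:haar}

Fix $m\geq1$, and let $s^*$ be uniform on $[0,B_m)$ and independent of $(h_j)$. The digits $d_j:=c_{j-1}(\lfloor s^*\rfloor)$, $1\leq j\leq m$, then have their Haar law. Put
\[
 u_j:=\{s^*/B_j\},\qquad X_j:=\varphi_{b_j,h_j}(u_j)-\mu(b_j),\qquad
 W_k:=F_k(s^*)=X_1+\cdots+X_k.
\]
The variables $u_0,d_1,h_1,\ldots,d_m,h_m$ are independent, each $u_j$ is uniform on $[0,1)$, and $u_j=(d_j+u_{j-1})/b_j$. Thus $X_j=f_j(u_{j-1})$, where
\[
 f_j(u):=\min(h_j,d_j+u)-\frac{h_j(d_j+u)}{b_j}-\mu(b_j),\qquad 0\leq u\leq1.
\]
The random function $f_j$ depends only on $(d_j,h_j)$ and satisfies $|f_j|\leq b_j$. Because $d_j$ and $h_j$ are integers, it is affine on $[0,1]$. Its slope $\sigma_j$ satisfies
\begin{equation}\label{eq:slope}
 \sigma_j=\1_{\{d_j<h_j\}}-\frac{h_j}{b_j},\qquad
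 |\sigma_j|\leq1,\qquad \E[\sigma_j]=0.
\end{equation}

\begin{lemma}[Mean and variance]\label{lem:moments}
The $X_j$ are martingale differences with $\E[X_j^2]=\tau^2(b_j)$. Hence $\E[W_k]=0$ and $\E[W_k^2]=T_k$ for $1\leq k\leq m$.
\end{lemma}

\begin{proof}
Write $b=b_j$. The tent $\varphi_{b,h}$ vanishes at $0$ and $1$ and has height $h(b-h)/b$. So, given $h_j=h$, the variable $\varphi_{b,h}(u_j)$ is uniform on $[0,h(b-h)/b]$. The first two moments of $\varphi_{b,h_j}(u_j)$ are therefore
\[
 \frac1b\sum_{h=0}^{b-1}\frac{h(b-h)}{2b}=\frac{b^2-1}{12b}=\mu(b),
 \qquad
 \frac1b\sum_{h=0}^{b-1}\frac{h^2(b-h)^2}{3b^2}=\frac{b^4-1}{90b^2}=\mu(b)^2+\tau^2(b).
\]
By \eqref{eq:slope}, $\E[f_j(u)]$ does not depend on $u$, so it equals $\E[X_j]=0$. Since $f_j$ is independent of $(u_{j-1},X_1,\ldots,X_{j-1})$, this gives $\E[X_j\mid X_1,\ldots,X_{j-1}]=0$.
\end{proof}

We use Esseen's smoothing inequality \cite[Section~XVI.3, Lemma~2]{Feller} in the following form. If $W$ has mean zero and $T,R>0$, then
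\begin{equation}\label{eq:Esseen}
 \sup_x\left|\Pp(W\leq x)-\Phi\Bigl(\frac x{\sqrt T}\Bigr)\right|
 \leq\frac1\pi\int_{-R}^R\frac{|\E[e^{itW}]-e^{-t^2T/2}|}{|t|}\,dt
 +\frac{24}{\pi R\sqrt{2\pi T}}.
\end{equation}

\begin{proposition}[CLT in the Haar model]\label{prop:haar}
Uniformly in $x\in\R$,
\[
 \Pp(W_m\leq x)=\Phi\bigl(x/\sqrt{V_m}\bigr)+O\bigl(\beta_m/\sqrt{S_m}\bigr).
\]
\end{proposition}

\begin{proof}
Write $\beta=\beta_m$ and fix a real $t$ with $|t|\leq R:=1/(4000\beta)$. Define smooth functions on $[0,1]$ by $g_m=1$ and
\begin{equation}\label{eq:g}
 g_{j-1}(u):=\E\left[e^{itf_j(u)}\,g_j\Bigl(\frac{d_j+u}{b_j}\Bigr)\right],
 \qquad j=m,\ldots,1.
\end{equation}
By independence, $g_j(u_j)=\E[e^{it(W_m-W_j)}\mid u_j]$. Put
\[
 \gamma_j:=\int_0^1g_j(u)\,du,\qquad L_j:=\max_{[0,1]}|g_j'|.
\]
Then $|g_j-\gamma_j|\leq L_j$, $\gamma_m=1$, and $\gamma_0=\E[e^{itW_m}]$. We will show that each $g_j$ is nearly constant, so that $\gamma_0$ factorizes almost as if the $X_j$ were independent.

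Since $\gamma_{j-1}=\E[e^{itX_j}g_j(u_j)]$ and $\E[g_j(u_j)]=\gamma_j$, we have
\begin{equation}\label{eq:gamma-step}
 \bigl|\gamma_{j-1}-\gamma_j\E[e^{itX_j}]\bigr|
 =\bigl|\E\bigl[(e^{itX_j}-1)(g_j(u_j)-\gamma_j)\bigr]\bigr|
 \leq|t|b_jL_j.
\end{equation}
Next differentiate \eqref{eq:g}. With $v=(d_j+u)/b_j$, the relation $\E[\sigma_j]=0$ allows us to write
\[
 g_{j-1}'(u)=it\,\E\bigl[\sigma_j\bigl(e^{itf_j(u)}g_j(v)-\gamma_j\bigr)\bigr]
 +\frac1{b_j}\E\bigl[e^{itf_j(u)}g_j'(v)\bigr].
\]
As $|e^{itf_j(u)}g_j(v)-\gamma_j|\leq L_j+|t|b_j|\gamma_j|$, it follows that
\begin{equation}\label{eq:L-step}
 L_{j-1}\leq\bigl(\tfrac12+|t|\bigr)L_j+t^2\beta|\gamma_j|.
\end{equation}

We claim that, for $j=m,\ldots,0$,
\begin{equation}\label{eq:claim}
 \gamma_j\neq0\qquad\text{and}\qquad L_j\leq4t^2\beta|\gamma_j|.
\end{equation}
This is clear for $j=m$. Assume it for some $j\geq1$, and write $\gamma_{j-1}=(1+z_j)\gamma_j$. Taylor's formula, Lemma~\ref{lem:moments} and \eqref{eq:gamma-step} give
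\begin{equation}\label{eq:z}
 \bigl|z_j+\tfrac12t^2\tau^2(b_j)\bigr|
 \leq\tfrac16|t|^3b_j^3+4|t|^3\beta b_j\leq3|t|^3\beta b_j^2.
\end{equation}
In particular $|z_j|\leq t^2b_j^2\leq\frac18$, so $|\gamma_{j-1}|\geq\frac78|\gamma_j|>0$. Since $|t|\leq\frac18$, inequality \eqref{eq:L-step} yields $L_{j-1}\leq\frac72t^2\beta|\gamma_j|\leq4t^2\beta|\gamma_{j-1}|$. This proves \eqref{eq:claim}.

Now $\gamma_0=\prod_{j=1}^m(1+z_j)$ and $|\log(1+z_j)-z_j|\leq|z_j|^2\leq|t|^3\beta b_j^2$. Summing \eqref{eq:z} and using \eqref{eq:sizes}, we obtain
\[
 \E[e^{itW_m}]=e^{-t^2T_m/2+w},\qquad
 |w|\leq4|t|^3\beta S_m\leq960|t|^3\beta T_m\leq\tfrac14t^2T_m.
\]
Apply \eqref{eq:Esseen} with $W=W_m$ and $T=T_m$. Because $|e^w-1|\leq|w|e^{|w|}$, the integrand is at most $960\beta T_mt^2e^{-t^2T_m/4}$. Both terms on the right are thus $O(\beta/\sqrt{T_m})=O(\beta/\sqrt{S_m})$.

Finally, $|\Phi(\lambda y)-\Phi(y)|\leq\lambda-1$ for $\lambda\geq1$ and $y\in\R$. Replacing $T_m$ by $V_m$ therefore costs at most $\sqrt{V_m/T_m}-1=O(1/S_m)$.
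\end{proof}

\section{Clock coupling for an arbitrary horizon}\label{sec:clock}

From now on $m=m(H)$. A uniform time in $[0,H)$ can be obtained from $s^*$ by changing a few top digits, and their number can be chosen independently of $s^*$.

\begin{lemma}[Coupling]\label{lem:coupling}
On an extension of the probability space of $W_m$, there are a variable $F$ with the law of $F_m(HZ)$ and an integer-valued variable $J\geq0$, independent of $W_m$, such that
\[
 |F-W_m|\leq2\beta_mJ,\qquad \Pp(J=j)\leq2^{2-j}\quad(j\geq0).
\]
\end{lemma}

\begin{proof}
Put $H_k=B_k\lfloor H/B_k\rfloor$, so that $H=H_0\geq H_1\geq\cdots\geq H_{m+1}=0$. The intervals $I_k=[H_{k+1},H_k)$, $0\leq k\leq m$, partition $[0,H)$. The length $|I_k|$ is a multiple of $B_k$ and is less than $B_{k+1}$. Choose $K$ independently of $s^*$ and $(h_j)$, with
\[
 \Pp(K=k)=\frac{|I_k|}H\leq\min\Bigl\{1,\frac{B_{k+1}}{B_{m-1}}\Bigr\}\leq2^{2-(m-k)}.
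\]
Then choose $s$ uniformly among the $|I_K|/B_K$ points of $I_K$ congruent to $s^*$ modulo $B_K$. Given $K$, the point $s$ is uniform on $I_K$. Hence $s$ is uniform on $[0,H)$, and it is independent of $(h_j)$. By periodicity $F_K(s)=F_K(s^*)$, and each of the other $m-K$ summands of $F_m$ is bounded by $\beta_m$. Take $F=F_m(s)$ and $J=m-K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:reduction} and Lemma~\ref{lem:coupling},
\[
 \Pp(W_m\leq x-2-2\beta_mJ)\leq\Pp(\cD_H-M_m\leq x)\leq\Pp(W_m\leq x+2+2\beta_mJ).
\]
Condition on $J$ and apply Proposition~\ref{prop:haar}. Since $\Phi$ is $1$-Lipschitz, both outer terms differ from $\Phi(x/\sqrt{V_m})$ by at most
\[
 O\Bigl(\frac{\beta_m}{\sqrt{S_m}}\Bigr)+\frac{2+2\beta_m\E[J]}{\sqrt{V_m}}
 =O\Bigl(\frac{\beta_m}{\sqrt{S_m}}\Bigr).
\]
Together with \eqref{eq:sizes}, this proves \eqref{eq:rate}.

The mean and the standard deviation are $1$-Lipschitz functions on $L^2$. Since $\|F-W_m\|_2=O(\beta_m)$ and $0\leq\sqrt{V_m}-\sqrt{T_m}\leq1$, it follows from \eqref{eq:reduction} and Lemma~\ref{lem:moments} that the left side of \eqref{eq:mean-sd} is $O(\beta_m)$. If $\Delta_m\to0$, then $\beta_m=o(\sqrt{S_m})$. This bound, $V_m\leq S_m$ and \eqref{eq:rate} then give \eqref{eq:limits}.

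It remains to prove the bound involving $\rho^{(2)}_{H,r,m}$. Put $A=\sum_{j=1}^mb_j$ and $\eps=\eps_{H,r}$, and recall that $H=qB_r+a$. The density of $HZ\bmod B_r$ is $(q+1)/H$ on $[0,a)$ and $q/H$ on $[a,B_r)$. Its total variation distance from the uniform law of $s^*\bmod B_r$ is therefore
\[
 a\Bigl(\frac{q+1}H-\frac1{B_r}\Bigr)=\eps.
\]
As $F_r$ has period $B_r$ and $|F_r|\leq A$, comparison with $W_r=F_r(s^*)$ gives
\[
 |\E[F_r(HZ)]|\leq2A\eps,\qquad |\E[F_r(HZ)^2]-T_r|\leq A^2\eps.
\]
Hence $|\Var(F_r(HZ))-T_r|\leq5A^2\eps$. The mean and standard deviation of $F_r(HZ)$ thus lie within $3A\sqrt\eps$ of $0$ and $\sqrt{T_r}$, respectively. Moreover,
\[
 |F_m-F_r|\leq\sum_{j=r+1}^mb_j,\qquad
 0\leq\sqrt{V_m}-\sqrt{T_r}\leq\sqrt{V_m-T_r}\leq1+\sum_{j=r+1}^mb_j.
\]
By \eqref{eq:reduction}, the left side of \eqref{eq:mean-sd} is
\[
 O\Bigl(1+\sum_{j=r+1}^mb_j+A\sqrt\eps\Bigr)
 =O\bigl(\sqrt{S_m}\,\rho^{(2)}_{H,r,m}\bigr).\qedhere
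\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Azuma's inequality~\cite{Azuma} says that martingale differences with $|X_j|\leq b_j$ satisfy $\Pp(|W_m|\geq x)\leq2e^{-x^2/(2S_m)}$ for $x>0$. Thus $\|W_m\|_p=O_p(\sqrt{S_m})$ for every $p\geq1$. By \eqref{eq:reduction}, Lemma~\ref{lem:coupling} and \eqref{eq:sizes},
\[
 \|\cD_H-M_m\|_p\leq2+2\beta_m\|J\|_p+\|W_m\|_p=O_p(\sqrt{V_m}).
\]
Every positive power of $|\cD_H-M_m|/\sqrt{V_m}$ is therefore uniformly integrable, and the convergence in law in \eqref{eq:limits} implies convergence of moments.
\end{proof}

\section{Sharpness of the rate and necessity of the Feller condition}\label{sec:sharp}

Passing from the horizon $B_{m-1}$ to $B_{m-1}+1$ barely changes the law of $\cD_H$, but it moves the centering by $\mu(b_m)$. This gives a lower bound.

\begin{proposition}\label{prop:sharp}
For every $m\geq2$,
\begin{equation}\label{eq:lower}
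 \kappa(B_{m-1})+\kappa(B_{m-1}+1)\geq\frac{b_m}{80\sqrt{S_m}}-\frac1{B_{m-1}}.
\end{equation}
Consequently, $\kappa(H)\to0$ as $H\to\infty$ through all integers if and only if $\Delta_m\to0$.
\end{proposition}

\begin{proof}
Let $H=B_{m-1}$, so that $m(H)=m-1$ and $m(H+1)=m$. Then
\begin{align*}
 \Pp(\cD_H\leq M_{m-1})&\geq\tfrac12-\kappa(H),\\
 \Pp(\cD_{H+1}\leq M_{m-1})&\leq\Phi\bigl(-\mu(b_m)/\sqrt{V_m}\bigr)+\kappa(H+1).
\end{align*}
The two probabilities differ by at most $1/(H+1)$, the total variation distance between the two random times. Since $\mu(b_m)/\sqrt{V_m}\geq b_m/(16\sqrt{S_m})$ and $\Phi(-y)\leq\frac12-\frac y5$ for $0\leq y\leq1$, we obtain \eqref{eq:lower}.

If $\kappa(H)\to0$, then \eqref{eq:lower} gives $b_m/\sqrt{S_m}\to0$. For $k\leq m$ we have
\[
 \frac{\beta_m}{\sqrt{S_m}}\leq\frac{\beta_k}{\sqrt{S_m}}+\sup_{j>k}\frac{b_j}{\sqrt{S_j}}.
\]
Letting $m\to\infty$ and then $k\to\infty$, we find that $\Delta_m\to0$ by \eqref{eq:sizes}. The converse follows from \eqref{eq:rate}.
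\end{proof}

When $b_j\asymp j^\alpha$, the right side of \eqref{eq:lower} has order $m^{-1/2}$ for large $m$. The rate in Remark~\ref{rem:rates} therefore cannot be improved uniformly in $H$.

\begin{thebibliography}{99}

\bibitem{AC}
M.~Avdeeva and F.~Cellarosi,
\emph{Temporal central limit theorem for mixed-radix odometer discrepancy},
arXiv:2610.34243 (2026).

\bibitem{Azuma}
K.~Azuma,
\emph{Weighted sums of certain dependent random variables},
T\^ohoku Math. J. \textbf{19} (1967), 357--367.

\bibitem{Borda}
B.~Borda,
\emph{On the distribution of the van der Corput sequence in arbitrary base},
arXiv:1606.07944 (2016).

\bibitem{CF}
H.~Chaix and H.~Faure,
\emph{Discr\'epance et diaphonie en dimension un},
Acta Arith. \textbf{63} (1993), 103--141.

\bibitem{DH}
D.~Dolgopyat and Y.~Hafouta,
\emph{Rates of convergence in CLT and ASIP for sequences of expanding maps},
arXiv:2401.08802 (2024).

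\bibitem{DLP}
M.~Drmota, G.~Larcher and F.~Pillichshammer,
\emph{Precise distribution properties of the van der Corput sequence and related sequences},
Manuscripta Math. \textbf{118} (2005), 11--41.

\bibitem{Faure}
H.~Faure,
\emph{Discr\'epances de suites associ\'ees \`a un syst\`eme de num\'eration (en dimension un)},
Bull. Soc. Math. France \textbf{109} (1981), 143--182.

\bibitem{FP}
H.~Faure and F.~Pillichshammer,
\emph{$L_p$ discrepancy of generalized two-dimensional Hammersley point sets},
Monatsh. Math. \textbf{158} (2009), 31--61.

\bibitem{FPPS}
H.~Faure, F.~Pillichshammer, G.~Pirsic and W.~Ch.~Schmid,
\emph{$L_2$ discrepancy of generalized two-dimensional Hammersley point sets scrambled with arbitrary permutations},
Acta Arith. \textbf{141} (2010), 395--418.

\bibitem{Feller}
W.~Feller,
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II,
2nd ed., Wiley, New York, 1971.

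\bibitem{GH}
Y.~Guivarc'h and J.~Hardy,
\emph{Th\'eor\`emes limites pour une classe de cha\^{\i}nes de Markov et applications aux diff\'eomorphismes d'Anosov},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{24} (1988), 73--98.

\bibitem{Haeusler}
E.~Haeusler,
\emph{On the rate of convergence in the central limit theorem for martingales with discrete and continuous time},
Ann. Probab. \textbf{16} (1988), 275--299.

\bibitem{KK}
R.~Kritzinger and L.~M.~Kritzinger,
\emph{$L_2$ discrepancy of symmetrized generalized Hammersley point sets in base $b$},
arXiv:1511.04937 (2015).

\bibitem{LM}
M.~B.~Levin and E.~Merzbach,
\emph{Central limit theorems for the ergodic adding machine},
Israel J. Math. \textbf{134} (2003), 61--92.

\bibitem{Nagaev}
S.~V.~Nagaev,
\emph{Some limit theorems for stationary Markov chains},
Theory Probab. Appl. \textbf{2} (1957), 378--406.

\end{thebibliography}

\end{document}
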